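\documentclass[prl,aps,twocolumn,final]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An exact bound linking superfluidity and demixing in symmetric Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superfluid fraction $f_s$ and the spontaneous population imbalance $M$ of a symmetric binary Bose mixture are proved to obey $M\ge 2f_s-1$. The inequality holds in the thermodynamic limit, at any positive temperature, in any dimension and at any coupling, provided that unlike particles repel at least as strongly as like ones. A mixture that is more than half superfluid must therefore demix. In a pinned supersolid the threshold drops to one half of Leggett's bound, and for $q$ components one half becomes $1/q$. For identical repulsive interactions in three dimensions, away from coexistence of different densities, the normal density is at least $\zeta(3/2)/\lambda_{dB}^3$ to leading order as $T\to0$. This rules out Landau's $T^4$ law for such mixtures.
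\end{abstract}

\maketitle

A classical mixture whose components interact in exactly the same way never separates, because mixing gains entropy and costs no energy. Bose statistics upsets this balance. Only identical particles can exchange, and exchanges lower the free energy. Long exchange cycles also produce superfluidity, which raises the question of whether a symmetric Bose mixture can be superfluid and yet remain mixed.

Cold gases make the question concrete. Two hyperfine states of Rb have equal masses and almost equal scattering lengths, and can be condensed together \cite{myatt}. Soft-core interactions, of the kind proposed for Rydberg-dressed atoms, also stabilize supersolid droplet crystals \cite{cinti}.

Early exact work established that bosons with component-independent forces have a fully polarized ground state \cite{suto,el,yang}. At $T>0$, S\"ut\H{o} related the polarization to long permutation cycles \cite{suto}, and Eisenberg and Lieb showed that it exceeds that of a paramagnet \cite{el}. The latter bound vanishes with the applied field. The interplay of {\it spontaneous} polarization and superfluidity has been examined mostly in dilute gases, by mean-field and related approximations \cite{ashhab,radic,he}. Recent proofs of order in the Heisenberg ferromagnet and in the one-component hard-sphere gas \cite{oai} concern low temperature, and do not address this interplay.

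For a strongly interacting system, the closest evidence comes from Jain, Moroni, Boninsegni and Pollet \cite{jain}. They simulated a two-dimensional SU(2) symmetric droplet crystal, and found that demixing and supersolidity set in together. Their evidence is numerical, and concerns one pair potential and finite samples. We know of no exact relation between the two order parameters.

In this Letter, we prove such a relation, with no restriction on the strength or range of the interaction. It shows that a superfluid fraction above an explicit threshold forces demixing in the infinite system. The reason is that a world line that winds around the sample contains many particles, so that an arbitrarily weak bias decides its species. One component must then carry the entire superflow, and a sum rule limits the superfluid density to the density of that component. We then use this relation to bound the normal density at low temperature.

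Our model consists of $N$ bosons in a $d$-dimensional periodic box of side $L$ and volume $\Omega$, at density $\rho=N/\Omega$. Each has a species label $\sigma_i\in\{1,\dots,q\}$, with $q\ge2$, and the populations $N_1,\dots,N_q$ fluctuate at fixed sum. With $\hbar=m=k_B=1$ and $\beta=1/T$, the Hamiltonian is
\begin{align}
H={}&\sum_i\frac{\bm p_i^2}{2}+U(\bm r_1,\dots,\bm r_N)\nonumber\\
&+\sum_{i<j,\ \sigma_i\ne\sigma_j}K(\bm r_i-\bm r_j)+\delta\,(N-N_1).
\label{ham}
\end{align}
Here $U$ is any bounded, real, permutation-symmetric function; it may include external potentials and many-body forces. The bounded even function $K\ge0$ is the excess repulsion between unlike particles. Both may depend on $L$. The bias $\delta\ge0$ favors species 1. At $K=\delta=0$ the symmetry is SU($q$), and Ref.~\cite{jain} treats this case with $d=q=2$ and a soft-core dipolar pair potential.

Let $W$ be the total winding number of the world lines along a coordinate axis $\bm e$. The imbalance and the superfluid fraction \cite{pc} are
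\begin{equation}
M_L=\frac{q\av{N_1}/N-1}{q-1},\qquad f_L=\frac{L^2\av{W^2}}{\beta N}.
\end{equation}
We define $M$ and $f_s$ by letting first $L\to\infty$ and then $\delta\downarrow0$. Upper limits are understood, so no convergence is assumed. If $M>0$, the free energy density has a cusp at $\delta=0$, where phases rich in different species coexist. This is what we mean by demixing.

Superfluidity can also be measured with no bias at all. Writing $\av{\cdot}_0$ for averages at $\delta=0$, we set
\begin{equation}
\tilde f_s=\limsup_{a\downarrow0}\,\limsup_{L\to\infty}\frac{2\ln\av{e^{aLW}}_0}{\beta a^2N}.
\label{ftilde}
\end{equation}
This is the response to an imaginary vector potential \cite{hn}. For the Gaussian winding distribution of two-fluid theory \cite{ps} it equals the usual superfluid fraction, but we do not assume that $\tilde f_s=f_s$.

Finally, let $\varphi$ be a smooth periodic function, and $\bm v=\bm e+\nabla\varphi$, with $\bm v^2\le c_\varphi$ uniformly in $L$. In terms of the mean total density $\rho(\bm r)$, put
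\begin{equation}
f_{\varphi,L}=\frac1N\int d\bm r\,\rho(\bm r)\,\bm v(\bm r)^2,
\end{equation}
and let $f_\varphi$ be its limit, taken as for $M$. Minimization over $\varphi$ gives the upper bounds of Leggett and Saslow on the superfluid fraction of a solid \cite{leggett,saslow}. Our main result is the following.

{\it Theorem 1.} For every $d$, $T>0$, $U$ and $K\ge0$,
\begin{equation}
\max\{f_s,\tilde f_s\}\le\frac1q+\Big(1-\frac1q\Big)M,
\label{main}
\end{equation}
and
\begin{equation}
f_s\le\frac{f_\varphi}{q}+c_\varphi\Big(1-\frac1q\Big)M.
\label{solid}
\end{equation}

For $q=2$, the demixing parameter of Ref.~\cite{jain} obeys $D=\av{(N_1-N_2)^2}/N^2\ge M_L^2$. Thus $f_s>1/2$ implies $D\ge(2f_s-1)^2$ in the same limit. Equation (\ref{solid}) is useful for a crystal pinned by an external potential, where $f_\varphi$ can be small. Such a crystal demixes as soon as $f_s>f_\varphi/2$.

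To prove the theorem, we begin with the path integral. The partition function $Z$ is a sum with positive weights over permutations, Brownian paths and species labels, the labels being constant on each permutation cycle. Two cycles with labels $\sigma,\sigma'$ receive from $K$ the factor
\begin{equation}
e^{-J(1-\delta_{\sigma\sigma'})}=e^{-J}+(1-e^{-J})\,\delta_{\sigma\sigma'},
\end{equation}
where $J\ge0$ is the time integral of $K$, summed over pairs with one particle in each cycle. Following Fortuin and Kasteleyn \cite{fk}, we expand the product of these factors, and link two cycles whenever the second term is chosen. Linked cycles form clusters; if $K=0$, each cluster is one cycle. A cluster $\mathcal C$ has $|\mathcal C|$ particles, a common label, and an integer winding number $W_{\mathcal C}$. Given the paths and the clusters, the labels are independent, and each value $\sigma\ne1$ has probability
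\begin{equation}
p_{\mathcal C}=\big(e^{\beta\delta|\mathcal C|}+q-1\big)^{-1}.
\label{pc}
\end{equation}
In particular, the mean density of species 1 satisfies $\rho_1(\bm r)\ge\rho(\bm r)/q$ everywhere.

Next we bound the winding number $W_1$ of species 1 by an imaginary gauge transformation, a device due to McBryan and Spencer and adapted to quantum systems by Koma and Tasaki \cite{ms}. Let $A$ and $B$ be self-adjoint, with $e^{-A}$ of trace class and $B$ infinitesimally $A$-bounded. Trotter's formula and H\"older's inequality, applied to $(e^{-A/n}e^{-iB/n})^n$, give the trace norm bound
\begin{equation}
\|e^{-(A+iB)}\|_1\le\Tr\,e^{-A}.
\label{trace}
\end{equation}
Replace $\bm p_i$ by $\bm p_i-ia\bm v(\bm r_i)$ for the particles of species 1, with $a$ real. This multiplies the weight of a path configuration by $e^{aLW_1}$, up to the choice of orientation, since $\nabla\varphi$ integrates to zero around every cycle. The new Hamiltonian has an anti-Hermitian part of first order in the momenta. Its Hermitian part is $H-a^2G/2$, where $G=\sum_{i:\sigma_i=1}\bm v(\bm r_i)^2$. Therefore
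\begin{equation}
\av{e^{aLW_1}}\le Z^{-1}\Tr\,e^{-\beta(H-a^2G/2)}.
\label{gauss}
\end{equation}
Averaging over $\pm a$ and comparing the terms of order $a^2$, we obtain the sum rule
\begin{equation}
\frac{L^2\av{W_1^2}}{\beta N}\le\frac{\av G}{N}
\le\frac{f_{\varphi,L}}q+c_\varphi\Big(1-\frac1q\Big)M_L.
\label{sumrule}
\end{equation}
In the last step we split $\rho_1$ into $\rho/q$ and a nonnegative remainder, whose integral is $N(1-1/q)M_L$.

It remains to pass from $W_1$ to $W$. Consider first $\delta=0$, where every label has probability $1/q$. Take $t\ge\ln2$ and $t'=t+\ln q$. For every integer $n$,
\begin{equation}
\frac{e^{t'n}+q-1}{q}\ge e^{tn}.
\label{label}
\end{equation}
For $n\ge1$ the term $e^{t'n}/q$ suffices. For $n\le-1$ the left side exceeds $1/2\ge e^{tn}$, and for $n=0$ there is equality. Put $n=W_{\mathcal C}$ and multiply over all clusters. The left side becomes the average of $e^{t'W_1}$ over labels, and the right side becomes $e^{tW}$. Now use (\ref{gauss}) with $\varphi=0$, for which $G=N_1$ commutes with $H$:
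\begin{equation}
\av{e^{tW}}_0\le\Big\langle\exp\frac{\beta(t+\ln q)^2N_1}{2L^2}\Big\rangle_0 .
\label{hist}
\end{equation}
This inequality between the distributions of winding number and of population is exact at every size. Set $t=aL$ and $\delta_L=(a+L^{-1}\ln q)^2/2$. By convexity, the logarithm of the right side is at most $\beta\delta_L\av{N_1}$, evaluated at bias $\delta_L$. Since $\delta_L\to a^2/2$ and $\av{N_1}$ increases with the bias, the inner limit in (\ref{ftilde}) is at most $\limsup_L\av{N_1}/N$ at bias $a^2$. This proves (\ref{main}) for $\tilde f_s$.

For $\delta>0$ we show that the minority winding $W'=W-W_1$ is negligible. By (\ref{pc}), minority clusters are small. We must exclude, for arbitrary interactions, that a small cluster winds by moving very fast. Let $u_i$ be the displacement along $\bm e$ of path $i$, unwrapped from the torus, during the time $\beta$. Let $H_s$ be obtained from $H$ by the substitution $\bm p_1\to\bm p_1-is\bm e$ for {\it particle} 1 alone, acting on the unsymmetrized Hilbert space. Denote by $\Pi$ the symmetrizer of all particles, and by $\Pi'$ that of particles $2,\dots,N$. Then $\Pi=\Pi\Pi'$, and $\Pi'$ commutes with $H_s$. Applying (\ref{trace}) on the range of $\Pi'$,
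\begin{align}
Z\av{e^{su_1}}&=\Tr\,\Pi e^{-\beta H_s}\le\|\Pi'e^{-\beta H_s}\|_1\nonumber\\
&\le e^{\beta s^2/2}\,\Tr\,\Pi'e^{-\beta H}\le Ne^{\beta s^2/2}Z.
\label{tag}
\end{align}
The last step holds because every permutation contributes a nonnegative amount to $Z$. Let $y=\beta^{-1/2}\max_i|u_i|$. Summing (\ref{tag}) over the particles and over $s=\pm2\beta^{-1/2}$ gives $\av{e^{2y}}\le2e^2N^2$.

Since $LW_{\mathcal C}=\sum_{i\in\mathcal C}u_i$, a winding cluster has at least $L/(\sqrt\beta\,y)$ particles. Given the paths, the probability that $W'\ne0$ is thus at most $qNe^{-\Lambda/y}$, where $\Lambda=\sqrt\beta\,\delta L$. Also $L|W'|\le N\sqrt\beta\,y$. Using $y^2\le e^y$ and $y+\Lambda/y\ge2\sqrt\Lambda$, we find
\begin{equation}
\frac{L^2\av{W'^2}}{\beta N}\le qN^2\av{y^2e^{-\Lambda/y}}\le16\,qN^4e^{-2\sqrt\Lambda}.
\end{equation}
Together with (\ref{sumrule}), the triangle inequality yields
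\begin{equation}
\sqrt{f_L}\le\sqrt{\frac{f_{\varphi,L}+c_\varphi(q-1)M_L}{q}}+4\sqrt q\,N^2e^{-\sqrt\Lambda}.
\label{finite}
\end{equation}
The last term vanishes as $L\to\infty$, and does so even if $\delta$ decreases as $(\ln L)^3/L$. This proves (\ref{solid}). The choice $\varphi=0$, $c_\varphi=1$ gives (\ref{main}) for $f_s$, and completes the proof of Theorem 1.

The sign of $K$ matters. Take $d=3$, $q=2$, $U=0$ and a constant $K=-g/\Omega$, with $g>0$ arbitrarily small. The free energy density is then strictly convex in the composition, so $M=0$. Let $\lambda_{dB}=\sqrt{2\pi\beta}$ and $\rho_c=\zeta(3/2)/\lambda_{dB}^3$, and suppose $\rho>2\rho_c$. In $\av{e^{aLW}}_0$ retain only $N_1=N_2$, with $n\simeq(\rho/2-\rho_c)\Omega$ particles of each species in a single cycle. Up to a power of $N$, that cycle has weight $\sum_{\bm k}e^{-n\beta(\bm k-ia\bm e)^2/2}\sim e^{n\beta a^2/2}$, because $n\gg L^2$. By Jensen's inequality the other particles have at least their weight at $a=0$. This reproduces the ideal-gas partition function up to $e^{o(\Omega)}$, as the ideal free energy density is constant above $\rho_c$. Hence $\tilde f_s\ge1-2\rho_c/\rho$, which violates (\ref{main}) for $\rho>4\rho_c$.

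We now turn to low temperature. Equation (\ref{main}) says that the normal density $\rho_n=\rho(1-f_s)$ is at least the total minority density $\rho'=\rho(1-1/q)(1-M)$. The latter has a universal lower bound when $K=0$ and $U$ is the periodized sum of an even pair potential with
\begin{equation}
0\le V(\bm r)\le C(1+r)^{-d-\gamma},\qquad\gamma>0.
\label{pot}
\end{equation}
This class includes the potential of Ref.~\cite{jain}. Let $E_\ell(n)$ be the ground state energy of $n$ particles in a Dirichlet cube of side $\ell$. It is known that $E_\ell(n)/\ell^d$ tends to a continuous convex function $\mathcal E(s)$ when $\ell\to\infty$ and $n/\ell^d\to s$ \cite{ruelle}. We assume that some supporting line of $\mathcal E$ touches it only at $s=\rho$. This excludes coexistence of different densities at $T=0$, but allows a crystal.

{\it Theorem 2.} Under these assumptions, fix $h>0$ and evaluate $\rho_n$ and $\rho'$ at bias $\delta=hT$, in the limit $L\to\infty$. Then $\rho_n\ge\rho'$, and
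\begin{equation}
\liminf_{T\to0}\lambda_{dB}^d\,\rho'\ge(q-1)\sum_{j\ge1}\frac{e^{-jh}}{j^{d/2}}.
\label{low}
\end{equation}
In the limit $\delta\downarrow0$ the same statements hold with $h=0$.

The inequality $\rho_n\ge\rho'$ follows from (\ref{finite}). The case $h=0$ follows from $h>0$, because $\rho'$ decreases with the bias. To prove (\ref{low}), we work along a sequence $T\to0$ that realizes the lower limit, with $L$ chosen sufficiently large for each $T$. We may suppose that $\av{N-N_1}/N\to0$, since otherwise the left side is infinite. We shall count thermal spin waves, after discarding regions of abnormally high density.

Fix $\epsilon,\kappa\in(0,1)$ and put $R=\kappa\sqrt\beta$. Let $\chi$ be the periodization of $\exp(-\sqrt{1+r^2/R^2})$, normalized to unit integral. It obeys $|\nabla\chi|\le\chi/R$. Being a mixture of Gaussians, it has Fourier coefficients $F(kR)\ge0$, with $F$ continuous and $F(0)=1$. Define the smoothed density $n(\bm r)=\sum_j\chi(\bm r-\bm r_j)$, and $n_i=n(\bm r_i)$. Call particle $i$ crowded if $n_i>(1+\epsilon)\rho$, and let $\nu$ be the mean fraction of crowded particles. Below, $C$ denotes constants independent of $T$ and $L$.

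We first show that $\nu\to0$. Let $E_0$ be the ground state energy of $H$. A Dirichlet trial state of species 1 in a slightly smaller cube gives $E_0/\Omega\le\mathcal E(\rho)+o(1)$, the periodic images being negligible by (\ref{pot}). The function $\ln\Tr\,e^{-\tau(H-E_0)}$ is convex in $\tau$ and nonnegative. At $\tau=1$ it is at most $CN$, by comparison with the ideal gas. Hence $\av H-E_0\le CN/(\beta-1)$, and
\begin{equation}
\av H/\Omega\le\mathcal E(\rho)+o(1).
\label{up}
\end{equation}
Tile the box with cubes of large side $\ell$, kept bounded as $T\to0$. Choose smooth functions $\theta_j$, supported in concentric cubes of side $\ell'=\ell+\sqrt\ell$, with $\sum_j\theta_j^2=1$ and $\sum_j|\nabla\theta_j|^2\le C/\ell$. Assign each particle independently to cube $j$ with probability $\theta_j(\bm r_i)^2$, and let $m_j$ be the number so assigned. The IMS localization formula \cite{ims}, with $V\ge0$ and $\delta\ge0$, gives
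\begin{equation}
\av H\ge\sum_j\av{E_{\ell'}(m_j)}-CN/\ell.
\label{down}
\end{equation}
Let $\mu$ be the slope of the supporting line. By convexity, for any small $\xi>0$ there is an $\alpha>0$ such that $\mathcal E(s)$ exceeds that line by at least $2\alpha(|s-\rho|-\xi)_+$. It follows that, uniformly in $s=m/\ell^d$ as $\ell\to\infty$,
\begin{equation}
\frac{E_{\ell'}(m)}{\ell^d}\ge\mathcal E(\rho)+\mu(s-\rho)+\alpha(|s-\rho|-\xi)-o(1).
\label{cell}
\end{equation}
For $s\le S$ this is a consequence of the convergence to $\mathcal E$. For $s>S$, choose $S$ so large that $\mathcal E(S)/S>\mu+\alpha$, and use $\mathcal E(\rho)\le\mu\rho$ and the fact that $E_{\ell'}(m)/m$ is nondecreasing when $V\ge0$. Combining (\ref{up})--(\ref{cell}), we get $\sum_j\av{|m_j-\rho\ell^d|}\le2\xi\Omega$ for large $\ell$ and small $T$.

A translation by $\bm r$ changes $\chi$ by at most $r/R$ in $L^1$ norm. Therefore $\int|n-\rho|\le\sum_j|m_j-\rho\ell^d|+CN\ell/R$. As $\xi$ is arbitrary and $R\to\infty$, we conclude that $\av{\int|n-\rho|}/N\to0$. Within a distance $\epsilon R/4$ of a crowded particle we have $n>(1+\epsilon/2)\rho$. Each crowded particle thus contributes a fixed positive amount to the integral of $n$ over the region where this inequality holds. That integral is at most $(1+2/\epsilon)\int|n-\rho|$, so $\nu\to0$.

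Now choose a smooth nonincreasing function $w(n)$, equal to $\rho^{-1/2}$ for $n\le(1+\epsilon)\rho$ and to zero for $n\ge(1+2\epsilon)\rho$. Write $w_i=w(n_i)$, let $t_i=|1\rangle\langle2|$ act on the label of particle $i$, and set
\begin{equation}
B_{\bm k}=\Omega^{-1/2}\sum_ie^{-i\bm k\cdot\bm r_i}\,w_i\,t_i .
\end{equation}
We have $w_iw_j(t_i^\dagger t_j+t_j^\dagger t_i)\le w_i^2t_i^\dagger t_i+w_j^2t_j^\dagger t_j$ and $\chi\ge0$. Hence
\begin{align}
\sum_{\bm k}F(kR)B_{\bm k}^\dagger B_{\bm k}
&=\sum_{i,j}\chi(\bm r_i-\bm r_j)\,w_iw_j\,t_i^\dagger t_j\nonumber\\
&\le\sum_in_iw_i^2\,t_i^\dagger t_i\le(1+2\epsilon)N_2.
\label{count}
\end{align}
Put $c=\av{[B_{\bm k},B_{\bm k}^\dagger]}=\Omega^{-1}\av{\sum_iw_i^2[t_i,t_i^\dagger]}$. It lies between $1-\nu-2\av{N-N_1}/N$ and $1$, so $c\to1$. With $b_{\bm k}=\av{[B_{\bm k},[H,B_{\bm k}^\dagger]]}$, Roepstorff's inequality \cite{roep} reads
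\begin{equation}
\av{B_{\bm k}^\dagger B_{\bm k}}\ge\frac{c}{e^{\beta b_{\bm k}/c}-1}.
\label{roep}
\end{equation}
(In the spectral measure of total mass $\av{B_{\bm k}^\dagger B_{\bm k}}$, the quantities $c$ and $\beta b_{\bm k}$ are the integrals of $x-1$ and of the convex function $(x-1)\ln x$, where $x=e^{\beta\omega}$. Jensen's inequality then gives (\ref{roep}).)

Since $B=B_{\bm k}$ commutes with $U$, a direct calculation gives
\begin{align}
[B,[H,B^\dagger]]={}&\delta\,[B,B^\dagger]+\frac12\sum_l\{\nabla_lB,\nabla_lB^\dagger\}\nonumber\\
&-\sum_l\Big(\bm Y_l\cdot\nabla_l+\frac12(\nabla_l\cdot\bm Y_l)\Big),
\end{align}
where $\bm Y_l=[B,\nabla_lB^\dagger]$ is diagonal in positions and labels. The last line is a complex linear combination of real antisymmetric operators. It has zero mean, because $e^{-\beta H}$ is real and symmetric. In $\nabla_lB$ we separate the derivative of the plane wave from those of the $w_i$. The triangle inequality yields
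\begin{equation}
b_{\bm k}\le\delta c+\Big(\frac k{\sqrt2}+\eta\Big)^2,\quad
\eta^2=\frac1\Omega\sum_l\Big\langle\Big(\sum_i|\nabla_lw_i|\Big)^2\Big\rangle.
\label{bk}
\end{equation}
Let $\mathcal S$ be the set of particles with $1+\epsilon<n_i/\rho<1+2\epsilon$. Then
\begin{equation}
\sum_i|\nabla_lw_i|\le\frac CR\Big[n_l\,1_{l\in\mathcal S}+\sum_{i\in\mathcal S}\chi(\bm r_l-\bm r_i)\Big].
\end{equation}
A cube of side at most $2R$ that contains a member of $\mathcal S$ holds at most $CR^d$ particles. Summing over a tiling by cubes of side between $R$ and $2R$ shows that the bracket is at most $C$. Its sum over $l$ is $2\sum_{i\in\mathcal S}n_i\le C|\mathcal S|$. Thus $\eta^2\le C\nu/R^2$, and $\beta\eta^2\to0$.

We insert (\ref{roep}) and (\ref{bk}) in (\ref{count}), and put $\bm k=\bm p/\sqrt\beta$. By Fatou's lemma,
\begin{equation}
\liminf\frac{\lambda_{dB}^d\av{N_2}}{\Omega}\ge\frac1{1+2\epsilon}
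\int\frac{d\bm p}{(2\pi)^{d/2}}\,\frac{F(\kappa p)}{e^{p^2/2+h}-1}.
\end{equation}
As $\epsilon,\kappa\to0$, the right side tends to the series in (\ref{low}). All $q-1$ minority species have the same mean population, and Theorem 2 follows.

For a binary mixture in three dimensions, we have thus shown that $\rho_n\ge[\zeta(3/2)-o(1)]/\lambda_{dB}^3$. At low temperature this far exceeds the $T^4$ normal density that Landau's theory assigns to a one-component liquid. Its origin is the quadratic spin-wave branch \cite{halperin}, whose mass cannot be less than the bare one \cite{ks}; the proof does not assume that such quasiparticles exist. In Bogoliubov theory the spin waves have the bare mass, and both (\ref{low}) and $\rho_n\ge\rho'$ become equalities at leading order. This suggests, without proving it, that the coefficient in (\ref{low}) and the slope of (\ref{main}) at $M=1$ are optimal.

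Finally, we remark on the limits of these results. Theorem 1 gives a sufficient condition for demixing. It does not show that the two transitions coincide, and it is silent for $0<f_s\le f_\varphi/q$. At strictly zero bias it controls the tail of the winding distribution, through (\ref{hist}), rather than its variance. For the two-dimensional model of Ref.~\cite{jain}, the Mermin-Wagner argument \cite{mw} forbids $M>0$ at $T>0$, so the demixing observed there should be read as a finite-size effect. In that setting our results apply through (\ref{hist}), (\ref{finite}) and (\ref{low}), whereas spontaneous demixing is possible for $d\ge3$ or $K\ne0$. We conjecture that the threshold can be removed altogether. The one-loop flow of the planar O($2q$) sigma model \cite{polyakov} suggests the bound $f_s^q\le M^{q-1}$, of which (\ref{main}) is the tangent at $M=1$. We have not proved it.

In summary, we have shown that a symmetric Bose mixture whose unlike particles repel at least as strongly as like ones cannot remain mixed once its superfluid fraction exceeds $1/q$, or $1/q$ of the Leggett-Saslow bound. Beyond that point the imbalance is bounded below by an explicit linear function of the superfluid fraction. The connection between superfluidity and demixing seen in simulations of droplet crystals thus has an exact counterpart in the thermodynamic limit, for fluids and solids alike.

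\end{document}
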